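\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem*{q}{Question}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CH{\operatorname{CH}}

\title{Contact three-manifolds determined by their symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the symplectization of a closed contact three-manifold determines
whether it is universally tight. We also show that it determines the contact
manifold itself for every contact structure on a circle bundle over a surface
of genus at least two, and for every universally tight structure on a torus
bundle whose monodromy has trace different from $-2$. The general
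three-dimensional question remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Courte discovered in \cite{Co1,Co2} that, from dimension five on, the
symplectization of a closed contact manifold determines neither its
diffeomorphism type nor, on a fixed manifold, its contact structure. His
examples come from the Whitehead torsion of h-cobordisms. No such torsion is
available in dimension three, where one is left with Problem 40 of \cite{MS}.

\begin{q}
Must two closed contact three-manifolds with symplectomorphic symplectizations
be contactomorphic?
\end{q}

We say that $(M,\xi)$ is \emph{determined by its symplectization} if the answer
is positive whenever one of the two manifolds is $(M,\xi)$. Nothing is assumed
about the other one, and the symplectomorphism need not be exact. Iida proved in
\cite{I1} that the symplectization determines the manifold and the homotopy
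class of the plane field, which answers the question when both structures are
overtwisted. In \cite{I2} he answered it for small Seifert L-spaces,
$S^1\times S^2$, several families of Brieskorn spheres and of surgeries on the
figure-eight knot and the Whitehead link, and their connected sums. On these
manifolds there are finitely many tight structures, and all of them have a
non-zero Floer-theoretic contact invariant.

We go beyond this situation in two ways. In section \ref{sec:ut} we prove, on
all closed three-manifolds, that the symplectization detects universal
tightness. The proof combines Eliashberg's idea of studying a symplectization
through the periods of its Lagrangian tori \cite{E91} with a theorem of Viterbo.
In section \ref{sec:bundles} we answer the question completely for circle
bundles over surfaces of genus at least two, and for universally tight
structures on most torus bundles. These manifolds carry infinitely many tight
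structures in one homotopy class, and infinitely many of those have vanishing
contact invariant.

These results fall short of a full answer. We do not settle the question on a
general three-manifold. We also do not decide whether simply connected
counterexamples exist in higher dimensions.

Throughout, closed three-manifolds are connected and oriented, contact
structures are positive and cooriented, and contactomorphisms preserve
coorientations. The symplectization of $(M,\ker\alpha)$ is $SM=\R\times M$ with
the Liouville form $\lambda=e^t\alpha$.

\section{Universal tightness}\label{sec:ut}

\subsection{Viterbo's obstruction}

Viterbo proved in \cite{V} that \emph{every embedded Lagrangian torus in $\C^2$
contains a loop of Maslov index $2$ on which the Liouville form has positive
integral}. In particular, the Maslov class of such a torus is non-zero, and its
Liouville class is never a negative multiple of its Maslov class.

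Now consider the contact manifold
\[Z=\big(T^2\times[0,2\pi],\ \ker(\cos z\,dx+\sin z\,dy)\big).\]
The tori $L_z=\{0\}\times T^2\times\{z\}$ are Lagrangian in $SZ$. Their
Liouville classes $\cos z\,[dx]+\sin z\,[dy]$ meet every ray of $H^1(T^2;\R)$.
Under an exact symplectic embedding into $\C^2$ these classes would be
preserved, while the Maslov class would be independent of $z$. Therefore
\begin{equation}\label{eq:no}
\text{no neighbourhood of $\{0\}\times Z$ in $SZ$ has an exact symplectic
embedding into $\C^2$.}
\end{equation}
For other Lagrangian obstructions in overtwisted symplectizations, see
\cite{Mu}.

\subsection{Statement and proof}

\begin{thm}\label{thm:ut}
Let $(M,\xi)$ and $(M',\xi')$ be closed contact three-manifolds with
symplectomorphic symplectizations. If $\xi$ is universally tight, then so is
$\xi'$.
\end{thm}

\begin{proof}
\textit{Step 1: Compact parts of $S\tilde M$ embed in $\C^2$.}

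By prime decomposition and geometrization, the universal cover $\tilde M$ is a
tree of pieces glued along spheres. Each piece is $S^3$ or $\R^3$ with a locally
finite family of open balls removed. Hence every compact subset of $\tilde M$
lies in the interior of a submanifold $N$ diffeomorphic to $S^3$ minus finitely
many open balls.

We may take $\partial N$ convex. Since $\tilde M$ is tight, each boundary sphere
has connected dividing set. After an isotopy, it therefore has the
characteristic foliation of the boundary of a standard ball \cite{G91}. Gluing
in standard balls gives a contact structure on $S^3$.

This structure is tight. Indeed, each added ball can be contracted by a contact
isotopy towards a point chosen outside a given disc, so an overtwisted disc
could be moved into $N$. By \cite{E92} the structure is standard. Thus $SN$
embeds in $\C^2\setminus\{0\}$ by a map preserving Liouville forms.

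\textit{Step 2: An overtwisted manifold contains $Z$.}

Take a ball containing an overtwisted disc, and perform a full Lutz twist inside
the ball and away from the disc. The new structure contains a copy of $Z$. It is
homotopic to the old one relative to the boundary of the ball and to the disc,
so the two are isotopic by \cite{E89}.

\textit{Step 3: Conclusion.}

The symplectomorphism lifts to $\tilde\Psi:S\tilde M'\to S\tilde M$, and the
lift is exact because these spaces are simply connected. If $\tilde M'$ were
overtwisted, it would contain $Z$. Then $\tilde\Psi$ would map a compact
neighbourhood of $\{0\}\times Z$ into some $SN$ as in step 1, contradicting
\eqref{eq:no}.
\end{proof}

\section{Circle bundles and torus bundles}\label{sec:bundles}

\subsection{Iida's theorems and contact homology}

Let $\Psi:SM\to SM'$ be a symplectomorphism, where $(M,\xi)$ and $(M',\xi')$ are
closed contact three-manifolds. It maps the positive end to the positive end,
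since this is the end of infinite volume. We use two theorems of Iida.

\begin{enumerate}
\item[(A)] The map $\Psi$ is homotopic to $\mathrm{id}\times f$ for an
orientation preserving diffeomorphism $f$, and $f^*\xi'$ is homotopic to $\xi$
as an oriented plane field \cite{I1}.
\item[(B)] The Ozsv\'ath--Szab\'o invariant $c^+(\xi)$, with $\Z/2$
coefficients, vanishes if and only if $c^+(\xi')$ does \cite{I2}.
\end{enumerate}

For two contact structures on the same manifold $M$, write $\xi\sim\xi'$ if
their symplectizations are related by a symplectomorphism homotopic to the
identity of $\R\times M$. This is an equivalence relation. It is preserved by
diffeomorphisms of $M$, and isotopic structures are equivalent.

We also use cylindrical contact homology \cite{EGH,BH} in its most elementary
setting, where all the relevant cylinders are somewhere injective (see
\cite{A,BC}). Let $\alpha$ be \emph{hypertight}, that is, without contractible
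closed Reeb orbit. Let $c$ be a primitive free homotopy class, and let $L$ be a
number that is not a period. Perturb $\alpha$ slightly so that the orbits in the
class $c$ of period less than $L$ become non-degenerate. They generate a complex
over $\Z/2$, graded by the parity of the Conley--Zehnder index, whose homology
is written $\CH_c^L(\alpha)$. We set
\[\CH_c(\alpha)=\varinjlim_L\CH^L_c(\alpha),\qquad
r_c(\alpha,L)=\operatorname{rank}\big(\CH^L_c(\alpha)\to\CH_c(\alpha)\big).\]

A Liouville h-cobordism between hypertight forms induces a graded map of these
direct systems, from the positive end to the negative end. These maps respect
composition. They do not change if one adds to the Liouville form the
differential of a function vanishing near the boundary. They are isomorphisms on
$\CH_c$ when the cobordism is \emph{trivial}, meaning that every Liouville
trajectory joins its two ends.

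\subsection{Statements and proofs}

\begin{thm}\label{thm:circle}
Let $M$ be an oriented circle bundle over a closed oriented surface $\Sigma$ of
genus $g\geq2$. Every contact structure on $M$ is determined by its
symplectization.
\end{thm}

\begin{thm}\label{thm:torus}
Let $M$ be a torus bundle over the circle with monodromy
$A\in\mathrm{SL}_2(\Z)$, where $\operatorname{tr}A\neq-2$. Every universally
tight contact structure on $M$ is determined by its symplectization.
\end{thm}

Symplectomorphisms lift to covers, so theorem \ref{thm:circle} has the following
consequence.

\begin{cor}
Suppose that $(M,\xi)$ and $(M',\xi')$ have symplectomorphic symplectizations,
and that $M$ is Seifert fibred over a hyperbolic orbifold. Then they have
contactomorphic finite covers.
\end{cor}

\begin{ex}
Theorem \ref{thm:circle} covers unit cotangent bundles and prequantization
bundles of hyperbolic surfaces. It also covers the structures on
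$\Sigma\times S^1$ with arbitrarily large Giroux torsion.
\end{ex}

Both proofs rest on the classification of tight structures by Giroux and Honda
\cite{G00,G01,H}. The contact homology computations are of the kind made in
\cite{BC,LW}, and for geodesic flows in \cite{BM}. We need two lemmas. The first
deals with the possible non-exactness of the symplectomorphism, using high level
sets as in \cite{I2}.

\begin{lem}\label{lem:inv}
Let $\alpha$ and $\alpha'$ be hypertight forms with symplectomorphic
symplectizations. Let $c$ and $c'$ be primitive classes that correspond under
the symplectomorphism. Then $\CH_c(\alpha)\simeq\CH_{c'}(\alpha')$ as graded
spaces, and for some constant $C$ and all $L$,
\[r_c(\alpha,L/C)\leq r_{c'}(\alpha',L)\leq r_c(\alpha,CL).\]
\end{lem}

\begin{proof}
If the two forms define isotopic structures, then up to scaling they are joined
by trivial cobordisms in both directions, and the lemma follows.

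In general, identify the two symplectizations and write
$\lambda'=\lambda+\beta+dG$, where $\beta$ is pulled back from a closed form on
$M$. Let $R$ be the Reeb field of $\alpha$. The Liouville field $X$ of
$\lambda+\beta$ satisfies
\[dt(X)=1+e^{-t}\beta(R),\]
which is positive for large $t$. On a high level of $t$, the form
$\lambda+\beta$ induces the contact form $e^t\alpha+\beta$. This form has the
same Reeb trajectories as $\alpha$, so it is hypertight. By Gray's theorem its
kernel is isotopic to $\ker\alpha$.

Choose four high hypersurfaces $H_1,H_2,H_3,H_4$, each lying above the previous
one, such that $H_1,H_3$ are levels of $t$ and $H_2,H_4$ are levels of $t'$. Let
$\chi$ be a function equal to $0$ near $H_1\cup H_3$ and to $1$ near
$H_2\cup H_4$. The form $\lambda+\beta+d(\chi G)$ makes the three intermediate
regions into Liouville h-cobordisms. We obtain maps
\[\CH(H_4)\to\CH(H_3)\to\CH(H_2)\to\CH(H_1).\]

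The region between $H_1$ and $H_3$ is trivial for $\lambda+\beta$, and the
region between $H_2$ and $H_4$ is trivial for $\lambda'$. So both compositions
of consecutive maps are isomorphisms, and the middle map is an isomorphism. It
respects the filtrations, which gives one inequality. The other follows by
symmetry.
\end{proof}

\begin{lem}\label{lem:tori}
Let $\alpha$ be hypertight and let $c$ be primitive. Let $T^2\times\R\to M$ be a
covering, and let $\tilde c\in\pi_1T^2$ map to $c$. Assume that there is an open
interval $I$ with the following properties.
\begin{enumerate}
\item On $T^2\times I$ the lift of $\alpha$ is $v(z)\,dx+u(z)\,dy$.
\item The covector $\eta_z=v'(z)\,dx+u'(z)\,dy$ turns monotonically, with
non-zero speed wherever $\eta_z(\tilde c)=0$.
\item All closed Reeb orbits in the class $\tilde c$ lie in $T^2\times I$.
\end{enumerate}
Then $r_c(\alpha,L)$ is twice the number of tori in $M$ filled by orbits in the
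class $c$ of period less than $L$.
\end{lem}

\begin{proof}
These tori are Morse--Bott. Perturb $\alpha$ in thin neighbourhoods of them, so
that each contributes two orbits. As usual, the two low energy cylinders joining
these orbits cancel. We show that there are no other cylinders, by the slicing
argument of \cite{HS}.

Any other cylinder lifts to a holomorphic cylinder $w$ in
$\R\times T^2\times\R$, in the class $\tilde c$, with ends near two different
levels $z_-$ and $z_+$. Let $z$ be a regular level between them, outside the
perturbed neighbourhoods. Its preimage under $w$ is a closed curve, which we
orient as the boundary of the preimage of the sublevel set. This curve
represents $\epsilon\tilde c$, with a sign $\epsilon$ independent of $z$.

Along the curve we have $0\leq w^*d\alpha=w^*(dz\wedge\eta_z)$. Integrating
$\eta_z$ gives $\epsilon\,\eta_z(\tilde c)\geq0$. But $\eta_z$ makes at least
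one full turn between $z_-$ and $z_+$. If the neighbourhoods are thin enough,
$\eta_z(\tilde c)$ therefore takes both signs outside them, a contradiction.
\end{proof}

We now recall the classification of tight structures on a circle bundle $M$ over
$\Sigma$ \cite{G01,H}. Let $e$ be the self-intersection of the zero section in
the disc bundle bounded by $M$. The unit cotangent bundle $S^*\Sigma$ thus has
$e=2g-2$.

An $S^1$-invariant contact form, evaluated on the generator of the action, gives
a function on $\Sigma$. When its zero set $\Gamma$ is not empty, it is a
multicurve whose complementary regions carry alternating signs. This signed
multicurve determines the structure $\xi_\Gamma$ up to isotopy \cite{Lu}.

Every tight structure on $M$ is isotopic to one of the following.
\begin{enumerate}
\item[(I)] A pull-back $\xi_\rho$ of the canonical structure by a fibrewise
covering $\rho:M\to S^*\Sigma$. Here $ne=2g-2$, where $n\geq1$ is the degree of
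$\rho$.
\item[(II)] For $e<2g-2$, the boundary $\xi_{a,b}$ of the Stein domain obtained
from $D^*\Sigma$ by stabilizing the attaching circle of its $2$-handle $a$ times
positively and $b$ times negatively, where $a+b=2g-2-e$.
\item[(III)] A structure $\xi_\Gamma$, where $\Gamma$ is not empty and has no
contractible component.
\item[(IV)] For $e\geq2g$, a structure $\xi_\Gamma$, where $\Gamma$ is a single
contractible circle.
\end{enumerate}
Structures of types I and III are universally tight. Those of type II are
exactly the tight structures, for $e<2g-2$, whose Legendrian fibres have maximal
twisting number $-1$. In particular, types II and IV each form a finite set of
isotopy classes, preserved by bundle automorphisms.

\begin{proof}[Proof of theorem \ref{thm:circle}]
By (A), it suffices to show that two homotopic contact structures $\xi\sim\xi'$
on $M$ are contactomorphic. Let $h$ be the class of the fibre.

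\textit{Step 1: Two structures of type I.}

Fix a hyperbolic metric on $\Sigma$, and pull back by $\rho$ the contact form of
its geodesic flow. This form is hypertight, and all its orbits are positive
hyperbolic, so the differential vanishes by parity. Thus, for primitive $c$, we
have $\CH_c\neq0$ exactly when $\rho_*c$ is the class of a closed orbit of the
geodesic flow.

Let $\delta$ be a primitive closed geodesic, and let $\hat\delta$ be its orbit
in $S^*\Sigma$. Let $k\geq1$ be minimal such that $\hat\delta^k$ lifts to a loop
in $M$, and let $c_\delta$ be the class of the lift. This class is primitive.
Indeed, if $c_\delta=d^j$, then $\rho_*d=\hat\delta^{k/j}h_0^s$, where $h_0$ is
the fibre of $S^*\Sigma$. Taking $j$-th powers gives $s=0$, and then $j=1$ by
the minimality of $k$.

Any other covering $\rho'$ is homotopic, through fibrewise coverings, to $\rho$
followed by the fibrewise rotation by a map $\varphi:\Sigma\to S^1$. If
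$\varphi$ is null-homotopic, then $\xi_\rho$ and $\xi_{\rho'}$ are isotopic.
Otherwise, choose $\delta$ on which $\varphi$ has degree $s\neq0$. Then
$\rho'_*c_\delta=\hat\delta^kh_0^{ks}$ is not the class of a closed orbit, and
lemma \ref{lem:inv} gives $\xi_\rho\not\sim\xi_{\rho'}$. So equivalent
structures of type I are isotopic.

\textit{Step 2: A hypertight form for type III.}

Group the parallel components of $\Gamma$ into disjoint, pairwise non-isotopic
annuli $A_j$, with $m_j$ components in $A_j$. Each remaining piece $F_i$ has
negative Euler characteristic and carries a sign $\epsilon_i$. Trivialize the
bundle over $A_j=S^1_x\times[0,1]_z$, with fibre coordinate $y$. Choose a
connection form $\psi$ equal to $dy$ over these annuli.

Over $A_j$ we put $\alpha=v(z)\,dx+u(z)\,dy$, where the plane curve $(u,v)$ is
built as follows. Start with the arc of the unit circle that makes $m_j$
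half-turns from $(\pm1,0)$, the sign being that of the piece adjacent to $z=0$.
Modify it near its ends, keeping it convex and transverse to the rays. We
require it to begin and end with short segments in the lines $u=\pm u_0$, on the
same side of the $u$-axis as the adjacent half-turn, and to be strictly convex
in between. Here $u_0<1$ is a fixed constant close to $1$. Finally, multiply $v$
by a large constant.

Over $F_i$ we put $\alpha=\epsilon_iu_0\psi+\beta_i$, where $\beta_i$ is a form
on $F_i$ extending $v\,dx$. The integral of $\epsilon_iv\,dx$ over
$\partial F_i$ is large and positive. We can therefore choose $\beta_i$ so that
$\epsilon_i\,d\alpha$ is the pull-back of a positive area form.

The result is a contact form for $\xi_\Gamma$. Over $F_i$, its Reeb orbits are
the fibres, oriented by $\epsilon_i$. Over $A_j$, its Reeb flow is linear on
incompressible tori. Hence $\alpha$ is hypertight.

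\textit{Step 3: Two structures of type III.}

Orient $\Gamma$ as the boundary of the positive region. For an oriented
essential simple closed curve $\gamma$, let $n(\gamma)$ be the number of
components of $\Gamma$ isotopic to $\gamma$ as oriented curves. Let $c$ be any
class in $M$ projecting to $\gamma$. It is primitive.

Over $A_j$, the Reeb field is a positive multiple of
$v'\partial_y-u'\partial_x$. On each maximal interval where $u'\neq0$, it sweeps
once through the open half-plane of directions on one side of $\partial_y$. Each
such interval contains exactly one zero of $u$. So exactly $n(\gamma)$ tori are
filled by orbits in the class $c$. Lemma \ref{lem:tori}, applied to the cover
with fundamental group $\langle c,h\rangle$, gives
\[\dim\CH_c(\alpha)=2n(\gamma).\]

Suppose that $\xi_\Gamma\sim\xi_{\Gamma'}$. Then $\Gamma$ and $\Gamma'$ have the
same function $n$, so they are isotopic as unsigned multicurves. It remains to
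compare the two possible choices of signs. If some $m_j$ is odd, reversing all
signs changes $n$, so the signs agree.

If all $m_j$ are even, then all the $F_i$ have the same sign $\epsilon$, and we
use the Euler characteristic of $\CH_h$. If $\epsilon=-1$, the orbits in the
class $h$ fill finitely many Morse--Bott tori, and the Euler characteristic is
zero.

If $\epsilon=1$, there are also the fibres over the $F_i$ and over the adjacent
collars where $u=u_0$. Multiply $\alpha$ by $1+\varepsilon\phi$, where
$\varepsilon$ is small and $\phi$ is a function on $\Sigma$ that is Morse on
these subsurfaces and decreases to zero outwards across their boundaries. The
surviving orbits in the class $h$ are the fibres over the critical points of
$\phi$. They are elliptic at extrema and positive hyperbolic at saddles. The
Euler characteristic is therefore $\pm\sum\chi(F_i)=\pm\chi(\Sigma)\neq0$.

Thus $\epsilon$ is determined, and equivalent structures of type III have
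isotopic signed multicurves.

\textit{Step 4: Tight structures of different types are inequivalent.}

For type I we have $\CH_{c_\delta}\neq0$ for every primitive geodesic $\delta$,
including non-simple ones. For type III, every orbit projects to a power of a
simple curve or to a point. So these two types are inequivalent. Types II and IV
do not occur on the same manifold.

For the remaining pairs we use symmetry. If $\xi$ has type I or III, there is a
bundle automorphism $\sigma$ such that
\begin{equation}\label{eq:orbit}
(\sigma^k)^*\xi\not\sim\xi\qquad\text{for all }k\geq1.
\end{equation}
For type I, take the fibrewise rotation by an essential map $\Sigma\to S^1$ and
apply step 1. For type III, take a lift of the Dehn twist along a curve meeting
$\Gamma$ essentially and apply step 3.

If $\xi'$ has type II or IV, then some power $\sigma^k$ preserves its isotopy
class. The relation $\xi\sim\xi'$ would then give
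\[(\sigma^k)^*\xi\sim(\sigma^k)^*\xi'\sim\xi'\sim\xi,\]
contradicting \eqref{eq:orbit}.

\textit{Step 5: Two structures of type II, or two of type IV.}

The first Chern class of the Stein filling of $\xi_{a,b}$ takes the value $a-b$
on the zero section. For $e\neq0$, Gompf's invariant $c_1^2-2\chi-3\,
\mathrm{sign}$ of the plane field \cite{Go} determines $(a-b)^2/e$. For $e=0$,
the Euler class of the plane field determines $a-b$. So the homotopy class of
$\xi_{a,b}$ determines the unordered pair $\{a,b\}$.

Take an orientation reversing diffeomorphism of $\Sigma$ preserving its
$2$-cell. Its cotangent lift preserves the subcritical part of $D^*\Sigma$ and
reverses the attaching circle. It therefore exchanges positive and negative
stabilizations, and $\xi_{a,b}$ is contactomorphic to $\xi_{b,a}$.

For type IV, take an orientation reversing diffeomorphism of $\Sigma$ preserving
$\Gamma$. It lifts to an orientation preserving diffeomorphism of $M$ that
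reverses the fibres, and this lift exchanges the two choices of signs. So all
structures of type IV are contactomorphic.

\textit{Step 6: Structures of type IV have $c^+\neq0$.}

We run an argument of Lisca and Stipsicz \cite{LS} in $HF^+$. Let
$K\subset Y=\#^{2g}S^1\times S^2$ be the attaching circle of the $2$-handle of
$D^*\Sigma$. It has genus $g$ and Thurston--Bennequin invariant $2g-1$. Smooth
$k$-surgery on $K$ gives the circle bundle $M_k$ with $e=k$. Consider the
surgery exact sequence
\[HF^+(-M_{2g-1})\to HF^+(-Y)\to HF^+(-M_{2g}).\]
The cobordism inducing the first map contains a surface of genus $g$ and
self-intersection $2g-1$. That map vanishes by the adjunction inequality, so the
second map is injective.

The second map sends the non-zero invariant of the Stein fillable structure on
$Y$ to the invariant of contact $(+1)$-surgery on $K$ \cite{OS,Gh}. Contact
$(e-2g+1)$-surgery on $K$ is obtained from this by Legendrian surgeries near $K$
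\cite{DG}, and these preserve the non-vanishing of $c^+$. For every $e\geq2g$ we
thus get a structure $\zeta$ on $M_e$ with $c^+(\zeta)\neq0$.

Being tight, $\zeta$ has type III or IV. Outside a neighbourhood of one fibre it
is the canonical structure of $S^*\Sigma$. Hence every Dehn twist of $\Sigma$
supported away from that fibre lifts to a contactomorphism of $\zeta$. By step 3
this is impossible for type III. So $\zeta$ has type IV, and by step 5 all
structures of type IV have $c^+\neq0$.

\textit{Step 7: Overtwisted structures.}

An overtwisted structure is not equivalent to one of type I or III, by theorem
\ref{thm:ut}. It has $c^+=0$, whereas $c^+\neq0$ for type II by Stein
fillability and for type IV by step 6. By (B), it is not equivalent to these
either. Finally, two homotopic overtwisted structures are isotopic \cite{E89}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:torus}]
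\textit{Step 1: Reduction to a family indexed by an integer.}

By (A) and theorem \ref{thm:ut}, we have to compare two universally tight
structures on $M$. By \cite{G00,H}, each is contactomorphic to a structure whose
lift to $T^2\times\R$ is $\ker(v(z)\,dx+u(z)\,dy)$. The path $(v,u)$ determines
a lift of $A$ to the universal cover of $\mathrm{SL}_2(\R)$, and two structures
with the same lift are contactomorphic. Different lifts differ by a non-zero
number of full turns. They remain different in every cyclic cover along the
base.

If $\operatorname{tr}A\neq2$, then $b_1(M)=1$, so a symplectomorphism lifts to
all these covers. We may therefore assume that $A$ has positive real
eigenvalues. Exactly one lift of $A$ then fixes an angle. Let $\zeta_n$, for
$n\geq0$, be the structure whose lift differs from this one by $n$ full turns.
We must show that the symplectization determines $n$.

\textit{Step 2: Hypertight forms.}

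The case $n=0$ does not occur for $A=\mathrm{Id}$. When it occurs, $\zeta_0$ is
defined in suitable linear coordinates by $dy+kz\,dx$ if $A$ is unipotent, and
by $\mu^zdx+\mu^{-z}dy$ if $A$ has an eigenvalue $\mu>1$. In the first case, all
Reeb orbits are positive multiples of one generator of the centre of $\pi_1M$.
In the second, the Reeb field stays in one open $A$-invariant quadrant of the
fibre.

For $n\geq1$, we choose the curve $(v,u)$ strictly convex. Such a curve is given
by a support function $s(\theta)>0$ with $s+s''>0$, where $\theta$ is the angle
of the Reeb field. Let $\theta=0$ be an eigendirection of $A$. We need $s$ on
$[0,2\pi n]$, with its germ at $2\pi n$ prescribed by $A$ and by its germ at $0$.

Take $s=1$ on the first $n-1$ turns and slightly beyond. On the last turn,
matching the germs prescribes $s+s''$ near the ends, together with its two
Fourier coefficients of order one. A positive function can satisfy these
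conditions. The resulting $s$ is positive near the ends of the turn. To make it
positive everywhere, add a large multiple of the support function of a convex
body with a corner at the origin. We choose this function smooth, non-negative,
and zero exactly on a small neighbourhood of the ends.

In all cases the Reeb flow is linear on the fibres, so the form is hypertight.
For $n\geq1$, lemma \ref{lem:tori} applies with $I=\R$ to every primitive class
in the fibre.

\textit{Step 3: Counting tori.}

If $A=\mathrm{Id}$, then $\dim\CH_c=2n$ for primitive $c$ in the fibre, and
$\CH_c=0$ for all other primitive classes. This determines $n$.

If $A\neq\mathrm{Id}$ is unipotent, let $h^{\pm1}$ be the two generators of the
centre of $\pi_1M$. For $n\geq1$, each is represented by exactly $n$ tori. For
$n=0$, one of them is not represented. In both cases
\[2n=\min(\dim\CH_h,\dim\CH_{h^{-1}}).\]

Suppose finally that $A$ is hyperbolic, so that the fibre subgroup of $\pi_1M$
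is characteristic. For $n=0$, some primitive class in the fibre has $\CH_c=0$.
For $n\geq1$, let $c$ be any primitive class in the fibre. The tori in the class
$c$ correspond to the levels $z\in\R$ where the Reeb field points along
$\tilde c$. There are exactly $n$ of these in each fundamental domain of step 2.
The period at level $z$ is within bounded factors of $\mu^{|z|}$. Hence
\[r_c(\alpha,L)=\frac{4n}{\log\mu}\log L+O(1).\]
By lemma \ref{lem:inv}, the symplectization determines the coefficient of
$\log L$, and so it determines $n$.
\end{proof}

\end{document}
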